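\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{condition}{Condition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{{\scriptscriptstyle\top}}
\DeclareMathOperator{\Cov}{Cov}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{A short proof of the central limit theorem\\ for high dimensional $\alpha$-mixing data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Simultaneous inference for many time series rests on Gaussian approximation of sums of dependent random vectors over hyper-rectangles. For $\alpha$-mixing, possibly non-stationary data with arbitrary correlations between coordinates, Chang, Chen and Wu (2024) gave an error bound of order $n^{-1/9}$, up to powers of the logarithm of the dimension. We prove their theorem by one Lindeberg replacement along consecutive blocks of polylogarithmic length. No observation is discarded, and the only results quoted are the inequalities of Davydov and Nazarov. The argument yields the order $n^{-1/8}$, removes a growth restriction on the dimension, and avoids a step of the original proof that $\alpha$-mixing does not justify.
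\end{abstract}

\section{Introduction}

Tests and confidence regions for a large collection of time series are often calibrated by treating a vector of sample means as Gaussian. This has to be justified when the dimension far exceeds the sample size and the covariance matrix may be singular.

Let $X_1,\ldots,X_n$ be centered random vectors in $\R^p$, possibly dependent and non-stationary. Put $S_n=n^{-1/2}\sum_{t=1}^nX_t$ and $\Xi=\Cov(S_n)$, and let $G\sim N(0,\Xi)$ be independent of the data. Following \citet{CCW}, we study
\begin{equation}\label{eq:rho}
\varrho_n:=\sup_{u\in\R^p,\,\nu\in[0,1]}\big|\bP(\sqrt{\nu}S_n+\sqrt{1-\nu}\,G\leq u)-\bP(G\leq u)\big|\,.
\end{equation}

For independent data, \citet{CCK13} approximated the maximum of $S_n$ with an error of order $\{\log^7(pn)/n\}^{1/8}$. The power of $n$ was raised to $1/6$ by \citet{CCK17} and to $1/4$ by \citet{CCKK22}. Rates close to $n^{-1/2}$ are now known for unrestricted covariance matrices \citep{LM26,CCKK26}.

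For dependent data, \citet{ZW17} and \citet{ZC18} worked under physical dependence, and \citet{CCK19} under $\beta$-mixing. \citet{BKR} obtained nearly optimal rates for $m$-dependent vectors with non-degenerate covariance matrices. Under $\alpha$-mixing, the usual coupling of blocks with independent copies is not available in high dimension. The principal result in this setting is Theorem~1 of \citet{CCW}, which is the subject of this paper; see also \citet[Theorem S.13]{FMM}. Both works split the sample into large and small blocks.

Our contribution is a short proof of that theorem, in a stronger form. We cut the sample into consecutive blocks of equal length and add them one at a time, representing the blocks not yet added by a Gaussian vector with their exact covariance. This hybrid lacks the covariance between the two blocks that meet at the cut. One explicit correction term accounts for it, and the corrected expectation changes only by a third-order amount at each step. Summing the steps proves the theorem.

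Several of the ideas are known. The Lindeberg method for strongly mixing sequences, with derivatives evaluated at delayed partial sums, goes back to \citet{Rio}, and \citet{Neumann} compared dependent sums with sums of dependent Gaussian variables. \citet{Chatterjee} combined the Lindeberg method with the smooth maximum. The stability of its derivatives under bounded shifts was exploited by \citet{CCK13}. For martingales, \citet{SuSun} compensate for an indefinite covariance remainder by derivatives of the test function, and our correction term is a first-order device of the same kind. The point here is that these ideas, applied to adjacent blocks, make the rest of the machinery unnecessary.

Section~\ref{sec:main} states the result and compares it with the original. Section~\ref{sec:proof} contains all the proofs. The theorems of \citet{CCW} on dependency graphs and physical dependence are not treated.

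\section{High-dimensional central limit theorem}\label{sec:main}

Write $[m]=\{1,\ldots,m\}$ and $I(\cdot)$ for an indicator. Inequalities between vectors are coordinatewise, and adding a scalar to a vector adds it to every coordinate. For an array $A$, let $|A|_\infty$ and $|A|_1$ be the maximum and the sum of the absolute values of its entries. For matrices, $\langle A,D\rangle=\sum_{a,b}A_{ab}D_{ab}$. For a real random variable $\zeta$, let $\|\zeta\|_q$ be its $L^q$ norm and $\|\zeta\|_{\psi_\gamma}=\inf\{\lambda>0:\E\exp(|\zeta/\lambda|^\gamma)\leq2\}$. The symbols $\lesssim$ and $O(\cdot)$ are non-asymptotic. Unless stated otherwise, they hide constants depending only on $K_1,K_2,K_3,\gamma_2$ below. Throughout, $n\geq3$ and
\[
\ell=\log(pn)\geq1\,.
\]

\subsection{$\alpha$-mixing sequence}

\begin{definition}[$\alpha$-mixing coefficient]
For $\sigma$-fields $\mathcal F$ and $\mathcal G$, set
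\[
\alpha(\mathcal F,\mathcal G)=\sup_{A\in\mathcal F,\,A'\in\mathcal G}|\bP(A\cap A')-\bP(A)\bP(A')|\,.
\]
For $k\geq0$, set $\alpha_n(k)=\sup_t\alpha\{\sigma(X_s:s\leq t),\sigma(X_s:s\geq t+k)\}$.
\end{definition}

Our assumptions are those of \citet{CCW}.

\begin{condition}[Tails]\label{c:tail}
$\max_{t\in[n],j\in[p]}\|X_{t,j}\|_{\psi_{\gamma_1}}\leq B_n$, where $B_n\geq1$ and $\gamma_1\geq1$.
\end{condition}

\begin{condition}[Mixing rate]\label{c:mix}
$\alpha_n(k)\leq K_1\exp(-K_2k^{\gamma_2})$ for all $k\geq1$, where $K_1>1$ and $K_2,\gamma_2>0$.
\end{condition}

\begin{condition}[Long-run variances]\label{c:var}
$\min_{j\in[p]}\Xi_{jj}\geq K_3>0$.
\end{condition}

Condition~\ref{c:tail} is used only through the bound
\begin{equation}\label{eq:tail}
\bP(|X_{t,j}|>B_nx)\leq2e^{-x}\quad\text{for }x\geq1\,,
\end{equation}
which also gives $\|X_{t,j}\|_{12}\lesssim B_n$. Condition~\ref{c:var} is used only for Gaussian anti-concentration.

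\begin{theorem}[Gaussian approximation under $\alpha$-mixing]\label{thm}
Under Conditions \ref{c:tail}--\ref{c:var},
\[
\varrho_n\lesssim\bigg[\frac{B_n^6\{\log(pn)\}^{7+2/\gamma_2}}{n}\bigg]^{1/8}\,.
\]
\end{theorem}

Applying the theorem to $(X_t^\T,-X_t^\T)^\T$ gives the same bound for $|\bP(S_n\in A)-\bP(G\in A)|$, uniformly over hyper-rectangles $A$. The theorem also contains the original result.

\begin{corollary}[Theorem 1 of \citealp{CCW}]\label{cor}
Let Conditions \ref{c:tail}--\ref{c:var} hold, and let $p\geq n^\kappa$ for some $\kappa>0$. Then, with a constant that may also depend on $\kappa$,
\[
\varrho_n\lesssim\frac{B_n^{2/3}(\log p)^{(1+2\gamma_2)/(3\gamma_2)}}{n^{1/9}}+\frac{B_n(\log p)^{7/6}}{n^{1/9}}\,.
\]
\end{corollary}

The original statement also assumes $(\log p)^{3-\gamma_2}=o(n^{\gamma_2/3})$, which we do not need. We make no claim that the exponent $1/8$ is optimal.

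\subsection{Comparison with the existing proof}

\begin{remark}[Ingredients]
The proof of \citet{CCW} treats the large blocks by Slepian interpolation and a self-bounding inequality for the approximation error. It removes the small blocks by a deviation inequality derived from cumulant bounds. It then restores the covariance by a separate covariance estimate and a Gaussian comparison inequality, and balances the two block lengths. None of these steps occurs below. We use no concentration inequality for dependent sums and no central limit theorem for independent ones.
\end{remark}

\begin{remark}[One-sided conditioning]
In the proof of their Lemma~3 (Section S1.3 of the supplement), \citet{CCW} condition a large block on all the other large blocks, both earlier and later. They bound the effect by the $\alpha$-mixing coefficient at the length of a small block. Such a bound does not follow from $\alpha$-mixing, as is known from bilaterally deterministic mixing processes \citep{BDS}.

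For a simple example, let $U,V$ be independent and uniform on $\{0,1\}^d$, and let $\eta=(-1)^{U^\T V}$. The Hadamard matrix $\{(-1)^{u^\T v}\}_{u,v}$ has spectral norm $2^{d/2}$, so $|\E\{a(U)\eta b(V)\}|\leq2^{-d/2}$ whenever $|a|,|b|\leq1$. Every indicator depending on $(\eta,V)$ has the form $b_0(V)+\eta b_1(V)$ with $|b_1|\leq1$, and likewise for $(U,\eta)$. Hence the sequence $(U,\eta,V)$ has mixing coefficients at most $2^{-d/2}$, although its middle term is a function of the other two. For large $d$, the three terms can be placed far apart in time without violating Condition~\ref{c:mix}. The proof below only ever separates a past from a future, so this issue does not arise.
\end{remark}

\section{Proof of the results in Section \ref{sec:main}}\label{sec:proof}

We quote two standard inequalities.

\begin{lemma}[\citealp{Davydov}]\label{lem:dav}
Let $q,r\in[1,\infty]$ with $1/q+1/r<1$. If $U$ is $\mathcal F$-measurable and $V$ is $\mathcal G$-measurable, then $|\Cov(U,V)|\leq C\,\alpha(\mathcal F,\mathcal G)^{1-1/q-1/r}\|U\|_q\|V\|_r$ for an absolute constant $C$.
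\end{lemma}

\begin{lemma}[Nazarov's inequality; \citealp{CCK17b}]\label{lem:naz}
Let $Y$ be a centered Gaussian vector in $\R^p$ with $\min_j\E Y_j^2\geq\sigma^2>0$. Then $\bP(Y\leq u+a)-\bP(Y\leq u)\leq(a/\sigma)(\sqrt{2\log p}+2)$ for all $u\in\R^p$ and $a>0$.
\end{lemma}

For $u\in\R^p$, define the smooth maximum $F(x)=\log\sum_{j=1}^pe^{x_j-u_j}$. The main step is the following comparison for sequences that are almost $1$-dependent. It is proved in Section~\ref{sec:prop}.

\begin{proposition}\label{prop}
Let $\xi_1,\ldots,\xi_L$ be centered random vectors in $\R^p$, let $0<\tau\leq1$, and put $\delta=\{\tau/(pL)\}^4$. Suppose that
\begin{itemize}
\item[\rm(a)] $\|\xi_{k,j}\|_4\leq\tau$ for all $k$ and $j$;
\item[\rm(b)] $\bP(\max_k|\xi_k|_\infty>1)\leq\delta$;
\item[\rm(c)] $\alpha\{\sigma(\xi_i:i<k),\sigma(\xi_i:i>k)\}\leq\delta$ for all $k$.
\end{itemize}
Let $f=g\circ F$, where $g\in C^4(\R)$ is bounded and $|g^{(r)}|\leq1$ for $r\in[4]$. If $W=\sum_{k=1}^L\xi_k$ and $Z\sim N\{0,\Cov(W)\}$, then $|\E f(W)-\E f(Z)|\leq CL\tau^3$ for an absolute constant $C$.
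\end{proposition}

\subsection{Proof of Theorem \ref{thm}}

Let $G'$ be a copy of $G$ independent of everything else. Then $\sqrt\nu G'+\sqrt{1-\nu}\,G$ has the law of $G$. Conditioning on $G$ therefore shows that the supremum in \eqref{eq:rho} is attained at $\nu=1$, so that $\varrho_n=\sup_u|\bP(S_n\leq u)-\bP(G\leq u)|$.

By Condition~\ref{c:mix}, there is a positive integer $h\lesssim\ell^{1/\gamma_2}$ with $\alpha_n(h)\leq(pn)^{-6}$. Set
\[
\epsilon=(B_n^6\ell^7h^2/n)^{1/8}\,,\qquad\beta=\ell^{3/2}/\epsilon\,.
\]
It suffices to prove $\varrho_n\lesssim\epsilon$, and we may assume that $\epsilon\leq1/2$ is below any fixed small constant. Then $h\leq n$, $\beta\geq1$, and
\begin{equation}\label{eq:small}
\beta B_nh/\sqrt n=\epsilon^3/(B_n^2\ell^2)\leq\epsilon^3/\ell\,.
\end{equation}
Cut $[n]$ into $L=\lceil n/h\rceil$ consecutive blocks $\mathcal I_1,\ldots,\mathcal I_L$ of length $h$, the last possibly shorter. Put $\xi_k=\beta n^{-1/2}\sum_{t\in\mathcal I_k}X_t$, so that $\sum_k\xi_k=\beta S_n$. We verify (a)--(c).

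For $t_1\leq t_2\leq t_3\leq t_4$, apply Lemma~\ref{lem:dav} with $q=r=4$ twice, splitting off first $X_{t_1,j}$ and then $X_{t_4,j}$. Both are centered, so the geometric mean of the two bounds gives
\[
|\E(X_{t_1,j}X_{t_2,j}X_{t_3,j}X_{t_4,j})|\lesssim B_n^4\,\alpha_n(t_2-t_1)^{1/4}\alpha_n(t_4-t_3)^{1/4}\,.
\]
Within a block, the sum of the right-hand side over $t_1$ and $t_4$ is $O(B_n^4)$, and there are at most $h^2$ pairs $(t_2,t_3)$. Hence (a) holds with $\tau=C_1\beta B_n(h/n)^{1/2}$ for a constant $C_1\geq1$. By \eqref{eq:small}, $n^{-1/2}\leq\tau\leq C_1\epsilon^3\leq1$. Since $L\leq n$, it follows that $\delta\geq(pn)^{-6}\geq\alpha_n(h)$, which gives (c). If $|\xi_{k,j}|>1$, then \eqref{eq:small} forces $|X_{t,j}|>B_n\ell/\epsilon^3\geq8B_n\ell$ for some $t$. By \eqref{eq:tail} and the union bound, the probability in (b) is at most $2pne^{-8\ell}\leq\delta$.

Fix a $C^4$ function $g_0:\R\to[0,1]$ that equals $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$, and let $f_u(x)=g_0\{F(x)/\ell\}$. Since $0\leq F(x)-\max_j(x_j-u_j)\leq\ell$, we have
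\begin{equation}\label{eq:sandwich}
I(x\leq u)\leq f_u(x)\leq I(x\leq u+2\ell)\,.
\end{equation}
The first four derivatives of $s\mapsto g_0(s/\ell)$ are $O(1/\ell)$. Proposition~\ref{prop}, applied to a constant multiple of $\ell f_u$, and the bound $L\leq2n/h$ give
\[
|\E f_u(\beta S_n)-\E f_u(\beta G)|\lesssim L\tau^3/\ell\lesssim\epsilon^{-3}B_n^3\ell^{7/2}(h/n)^{1/2}\leq\epsilon\,,
\]
uniformly in $u$. Using \eqref{eq:sandwich} at $u$ and at $u-2\ell$, we obtain
\[
\bP(\beta G\leq u-2\ell)-C\epsilon\leq\bP(\beta S_n\leq u)\leq\bP(\beta G\leq u+2\ell)+C\epsilon\,.
\]
By Lemma~\ref{lem:naz} and Condition~\ref{c:var}, both Gaussian probabilities differ from $\bP(\beta G\leq u)$ by $O(\ell^{3/2}/\beta)=O(\epsilon)$. Hence $\varrho_n\lesssim\epsilon$. \hfill$\Box$

\subsection{Proof of Corollary \ref{cor}}

Let $T_1$ and $T_2$ be the two terms in the claimed bound. We have $\varrho_n\leq1$, $B_n\geq1$ and $1\leq\ell\leq(1+1/\kappa)\log p$. Theorem~\ref{thm} therefore gives
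\[
\varrho_n^9\leq\varrho_n^8\lesssim\frac{B_n^6\ell^{7+2/\gamma_2}}{n}\lesssim\frac{B_n^7(\log p)^{15/2+2/\gamma_2}}{n}=T_1^6T_2^3\leq(T_1+T_2)^9\,.\tag*{$\Box$}
\]

\subsection{Proof of Proposition \ref{prop}}\label{sec:prop}

All implied constants in this subsection are absolute. We first record the derivative bounds for the smooth maximum, in a variant of those of \citet{CCK13}.

\begin{lemma}\label{lem:der}
Let $f$ be as in Proposition~\ref{prop}, let $Y$ be any random vector in $\R^p$, and put $\varphi(x)=\E f(x+Y)$. There are continuous functions $w_1,\ldots,w_p\geq0$ with sum $1$ such that, for all $x,y\in\R^p$ and $r\in[4]$,
\[
w_j(x+y)\leq e^{2|y|_\infty}w_j(x)\,,\qquad\sum_{j_2,\ldots,j_r}|\partial_{j_1j_2\cdots j_r}\varphi(x)|\lesssim w_{j_1}(x)\,.
\]
In particular, $|\nabla^r\varphi(x)|_1\lesssim1$.
\end{lemma}

\begin{proof}
Let $\pi_j(x)=\partial_jF(x)=e^{x_j-u_j}/\sum_ie^{x_i-u_i}$. These weights sum to $1$ and satisfy the first inequality. Since $\partial_i\pi_j=\pi_j\{I(i=j)-\pi_i\}$, induction on $r$ shows that $\partial_{j_1\cdots j_r}f$ is a sum of boundedly many terms $\pm g^{(m)}(F)\,\pi_{j_1}q_2\cdots q_r$. Here $m\in[r]$, and each $q_s$ is either $\pi_{j_s}$ or $I(j_s=j_{s'})$ for some $s'<s$. Summing $q_2\cdots q_r$ over $j_r,\ldots,j_2$, in this order, gives $1$. This proves the lemma for $Y=0$. In general, take $w_j(x)=\E\pi_j(x+Y)$.
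\end{proof}

Put $\xi_k=0$ for $k\notin[L]$ and $W_k=\sum_{i\leq k}\xi_i$. For $0\leq k\leq L$, let $\Gamma_k=\Cov(W-W_k)$, take independent vectors $Z_k\sim N(0,\Gamma_k)$, and define
\[
f_k(x)=\E f(x+Z_k)\,,\quad H_k=\E\nabla^2f_k(W_k)\,,\quad V_k=\E(\xi_k\xi_k^\T)\,,\quad M_k=\E(\xi_k\xi_{k+1}^\T)\,.
\]
By (a), the entries of $V_k$ and $M_k$ are at most $\tau^2$ in absolute value. Consider
\[
\Phi_k=\E f_k(W_k)+\langle H_k,M_k\rangle\,.
\]
The second term is the first-order effect of the covariance $M_k+M_k^\T$ that is lost by cutting between $\xi_k$ and $\xi_{k+1}$. Since $M_0=M_L=0$ and $Z_L=0$, we have $\Phi_0=\E f(Z)$ and $\Phi_L=\E f(W)$. It therefore suffices to fix $k\in[L]$ and prove that $\Phi_k-\Phi_{k-1}=O(\tau^3)$.

\medskip\noindent\emph{Step 1: a bound for all third-order terms.}
Let $v_j=\tau+|\xi_{k-2,j}|+|\xi_{k-1,j}|+|\xi_{k,j}|$, so that $\|v_j\|_4\leq4\tau$. Define
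\[
R=\sup_x\sum_{a,b,c}|\partial_{abc}f_k(x)|\,v_av_bv_c\,,
\]
where $x$ ranges over the convex hull of $W_{k-3},\ldots,W_k$. Let $w_j$ be the weights of Lemma~\ref{lem:der} for $f_k$. By symmetry and $v_av_bv_c\leq(v_a^3+v_b^3+v_c^3)/3$, the sum is $O\{\sum_jw_j(x)v_j^3\}$. Let $\mathcal E$ be the event in (b). Outside $\mathcal E$ we have $|x-W_{k-4}|_\infty\leq4$, and hence $w_j(x)\leq e^8w_j(W_{k-4})$. On $\mathcal E$ we use $w_j\leq1$. Thus
\[
R\lesssim\sum_j\{w_j(W_{k-4})+I(\mathcal E)\}\,v_j^3\,.
\]
The variables $w_j(W_{k-4})$ and $v_j^3$ lie on opposite sides of block $k-3$. Lemma~\ref{lem:dav} with $(q,r)=(\infty,4/3)$, together with H\"older's inequality for the term with $I(\mathcal E)$, gives
\begin{equation}\label{eq:R}
\E R\lesssim\sum_j\big\{\E w_j(W_{k-4})\,\E v_j^3+\delta^{1/4}\tau^3\big\}\lesssim(1+p\delta^{1/4})\tau^3\lesssim\tau^3\,.
\end{equation}
For $i,i'\in\{k-3,\ldots,k\}$, the $j$-th coordinate of $W_i-W_{i'}$ is at most $v_j$ in absolute value. By the mean value theorem,
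\begin{equation}\label{eq:move}
|\langle\nabla^2f_k(W_i)-\nabla^2f_k(W_{i'}),D\rangle|\lesssim R\quad\text{whenever }|D_{ab}|\lesssim v_av_b\text{ for all }a,b\,.
\end{equation}
As $v_j\geq\tau$, this covers every deterministic $D$ with $|D|_\infty\lesssim\tau^2$.

\medskip\noindent\emph{Step 2: adding the block $\xi_k$.}
Expand $f_k(W_k)$ and $f_k(W_{k-1})$ to second order about $W_{k-2}$, subtract, and move the Hessian to $W_{k-3}$ by \eqref{eq:move}. This gives
\[
f_k(W_k)-f_k(W_{k-1})=\nabla f_k(W_{k-2})^\T\xi_k+\big\langle\nabla^2f_k(W_{k-3}),\,\xi_{k-1}\xi_k^\T+\tfrac12\xi_k\xi_k^\T\big\rangle+O(R)\,.
\]
In each of the two main terms, the derivative is bounded and is separated from the other factor by a whole block. Apply Lemma~\ref{lem:dav} entry by entry, with $(q,r)=(\infty,4)$ and $(\infty,2)$ respectively. The first term has mean $O(p\delta^{3/4}\tau)$. The second has mean $\langle\E\nabla^2f_k(W_{k-3}),M_{k-1}+V_k/2\rangle+O(p^2\delta^{1/2}\tau^2)$. Both errors are $O(\tau^4)$ by the choice of $\delta$. Moving the Hessian to $W_k$ by \eqref{eq:move} and using \eqref{eq:R}, we get
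\begin{equation}\label{eq:data}
\E f_k(W_k)-\E f_k(W_{k-1})=\langle H_k,M_{k-1}+V_k/2\rangle+O(\tau^3)\,.
\end{equation}

\medskip\noindent\emph{Step 3: removing its Gaussian counterpart.}
Let
\[
\Delta=\Gamma_{k-1}-\Gamma_k=V_k+\sum_{i>k}\E(\xi_k\xi_i^\T+\xi_i\xi_k^\T)\,.
\]
By Lemma~\ref{lem:dav} with $q=r=4$, the terms with $i\geq k+2$ contribute $O(L\delta^{1/2}\tau^2)=O(\tau^4)$ to each entry. Hence $|\Delta-V_k-M_k-M_k^\T|_\infty\lesssim\tau^4$ and $|\Delta|_\infty\lesssim\tau^2$.

For $s\in[0,1]$, put $\varphi_s(x)=\E f(x+\sqrt{1-s}\,Z_k+\sqrt s\,Z_{k-1})$, so that $\varphi_0=f_k$ and $\varphi_1=f_{k-1}$. Gaussian integration by parts gives the heat equation $\partial_s\varphi_s=\frac12\langle\nabla^2\varphi_s,\Delta\rangle$ on $(0,1)$, and the same equation for each $\partial_{ab}\varphi_s$. Since $|\nabla^4\varphi_s|_1\lesssim1$, the latter yields
\begin{equation}\label{eq:hess}
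|\nabla^2\varphi_s(x)-\nabla^2f_k(x)|_1\lesssim\tau^2\quad\text{for all $x$ and $s$}\,.
\end{equation}
Integrate the heat equation over $s$, and use \eqref{eq:hess}, $|\nabla^2f_k|_1\lesssim1$ and the symmetry of the Hessian. Uniformly in $x$,
\[
f_{k-1}(x)-f_k(x)=\tfrac12\langle\nabla^2f_k(x),\Delta\rangle+O(\tau^4)=\langle\nabla^2f_k(x),M_k+V_k/2\rangle+O(\tau^4)\,.
\]
Take $x=W_{k-1}$ and move the Hessian to $W_k$. By \eqref{eq:R} and \eqref{eq:move},
\begin{equation}\label{eq:gauss}
\E f_{k-1}(W_{k-1})-\E f_k(W_{k-1})=\langle H_k,M_k+V_k/2\rangle+O(\tau^3)\,.
\end{equation}

\medskip\noindent\emph{Step 4: cancellation.}
Subtract \eqref{eq:gauss} from \eqref{eq:data}. The terms with $V_k$ cancel, and the term with $M_k$ cancels against the correction in $\Phi_k$. What remains is
\[
\Phi_k-\Phi_{k-1}=\langle H_k-H_{k-1},M_{k-1}\rangle+O(\tau^3)\,.
\]
By \eqref{eq:hess} with $s=1$, replacing $H_{k-1}$ by $\E\nabla^2f_k(W_{k-1})$ changes the inner product by $O(\tau^4)$. The inner product is then $O(\tau^3)$ by \eqref{eq:R} and \eqref{eq:move}. Summing over $k\in[L]$ proves the proposition. \hfill$\Box$

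\end{document}
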